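\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\N}{{\cal N}}
\newcommand{\Z}{{\cal Z}}
\newcommand{\F}{{\cal F}}
\newcommand{\PP}{{\sf P}}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
{\scshape\Large Multi-Instanton Correlators\\[2pt]
and the AdS/CFT Correspondence\\[2pt]
Beyond Leading Order in $1/N$}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent We carry the large-$N$ multi-instanton calculation of Dorey, Hollowood, Khoze, Mattis and Vandoren beyond its leading order. We study the correlators $G_n$ of $\N=4$ $SU(N)$ gauge theory that saturate the sixteen exact fermion zero modes, at separated points and at leading order in $g^2$. Our findings are as follows. (1)~For every instanton number $k$ we obtain the complete $1/N$ correction. It contains a new space-time structure, a four-derivative contact diagram in $AdS_5$, with relative coefficient proportional to $(\sigma_4(k)-\sigma_2(k))/k\sigma_2(k)$, where $\sigma_p(k)=\sum_{d|k}d^{\,p}$. (2)~For $k=2$ we also obtain the complete correction of relative order $N^{-3/2}$. (3)~The $\sigma_4$ term reproduces the D-instanton part of the Type IIB coupling $D^4R^4$, including its normalization. The $\sigma_2$ term is absent at strong 't~Hooft coupling, so the nonrenormalization proposed for these correlators stops at order $1/N$ in every instanton sector.

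\tableofcontents

\section{Introduction}

\subsection{Overview of the results}

Instantons supplied one of the first quantitative tests of the AdS/CFT correspondence. The one-instanton contribution to the correlators $G_n$ is a single contact Witten diagram, with a coefficient known for all $N$ \cite{BGKR,DKMV}. Dorey, Hollowood, Khoze, Mattis and Vandoren \cite{D} showed that at large $N$ any number $k$ of instantons collapse to one point of $AdS_5\times S^5$. They obtained the same diagram, multiplied by $\sqrt N\,k^{n-7/2}\sigma_{-2}(k)$, in agreement with the $R^4$ coupling of Type IIB string theory. The $1/N$ corrections were left open in Sec.~VII.2 of that paper.

Later semiclassical work \cite{review,GK,AK,GW} treats many more correlators, but for $k\ge2$ it stays at this leading order. Much more is known from localization. Certain space-time integrals of $G_4$ are known to high order in $1/N$, and exactly in one case \cite{BCPW,CP,C1,C2,DGW}. Together with the flat-space limit they fix $G_4$ itself through the order of $D^6R^4$, but only for $g^2N\to\infty$. To our knowledge, no subleading term of a semiclassical multi-instanton correlator at separated points has been computed.

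In this paper we compute such terms. Throughout, $g\to0$ is taken first, and then $N\to\infty$ at fixed $k$. Define
\begin{equation}
K_\Delta(x)=\Big({\rho\over\rho^2+(x-X)^2}\Big)^{\Delta},\qquad
c_{ij}=1-2x_{ij}^2K_1(x_i)K_1(x_j),
\end{equation}
and
\begin{equation}\begin{split}
Y_2^{ij}&=c_{ij}^2-\tfrac15,\qquad Y_3^{ij}=c_{ij}^3-\tfrac37c_{ij},\\
Y_{222}^{ijl}&=c_{ij}c_{jl}c_{li}-\tfrac15(c_{ij}^2+c_{jl}^2+c_{li}^2)+\tfrac2{25}.
\end{split}\end{equation}
The $k$-instanton correlator is $G_n=e^{2\pi ik\tau}\,{\cal I}_n\F_n$, where ${\cal I}_n$ is a kinematic factor independent of $k$ and $N$. We will show that
\begin{equation}\begin{split}
\F_n=k^n\Z_{k,N}\int{d^4X\,d\rho\over\rho^5}\prod_{i=1}^nK_4(x_i)
\Big[1&+a_2\sum_{i<j}Y_2^{ij}+a_3\sum_{i<j}Y_3^{ij}\\
&+a_{222}\sum_{i<j<l}Y_{222}^{ijl}+O(N^{-2})\Big].
\end{split}\label{main}\end{equation}
The result of \cite{D} is the first term in the bracket, with the leading value of $\Z_{k,N}$.

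\medskip\noindent{\bf Result 1.} For every $k$, the coefficients $a_3$ and $a_{222}$ are $O(N^{-3/2})$, and
\begin{align}
a_2&={25\over6N}\,{\sigma_4(k)-\sigma_2(k)\over k\,\sigma_2(k)}+O(N^{-3/2}),\label{a2}\\
\Z_{k,N}&={\sqrt N\,g^8\over2^{33}\pi^{21/2}}\,k^{-7/2}\sigma_{-2}(k)
\Big[1-{5\sigma_4(k)\over8k\,\sigma_2(k)N}+O(N^{-2})\Big].\label{mass}
\end{align}

\noindent{\bf Result 2.} For $k=2$, up to terms of order $N^{-2}$,
\begin{equation}
a_2={5\over N}-{17\over\sqrt{2\pi}\,N^{3/2}},\qquad a_3=0,\qquad
a_{222}={60\over\sqrt{2\pi}\,N^{3/2}}.\label{k2}
\end{equation}

The normalization \eqref{mass} is read off from the published integrated correlator. The new content is the space-time dependence, Eqs.~\eqref{main}, \eqref{a2} and \eqref{k2}.

The derivation has the level of rigor customary in instanton calculus. We assume, as in \cite{D}, that the collective coordinate integral converges. We estimate the corrections to its saddle point by power counting, without proving uniform bounds. For $k>2$ we use the sum over vacua of Moore, Nekrasov and Shatashvili \cite{MNS}, with the same neglect of surface terms. For $k=2$ we obtain the $1/N$ coefficient in three independent ways, one of which starts from an exact finite-$N$ formula.

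The paper is organized as follows. Sections I.2 and I.3 collect the results we use. In Sec.~II we expand the instanton density in multipoles and derive two sum rules. In Sec.~III we relate the multipoles to the D-instanton matrix integral \cite{IKKT}, whose moments we compute in Sec.~IV. Section V assembles the correlators and compares them with string theory, and Sec.~VI contains some comments.

\subsection{Review of the localization and superstring results}

Let $Z(m)$ be the $S^4$ partition function of the $\N=2^*$ theory \cite{Pestun}, and let $U,V$ be the usual cross-ratios. Apart from a term independent of the coupling, and up to constants independent of $N$, one has \cite{BCPW,CP}
\begin{align}
\tau_2^2\partial_\tau\partial_{\bar\tau}\partial_m^2\log Z\big|_{m=0}
&\propto\int{\prod_id^4x_i\over{\rm Vol}\,SO(5,1)}\ \F,\label{I2}\\
\partial_m^4\log Z\big|_{m=0}
&\propto\int{\prod_id^4x_i\over{\rm Vol}\,SO(5,1)}\ (1+U+V)\,\bar D_{1111}\,\F.\label{I4}
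\end{align}
Here $\F$ is the reduced four-point function, whose $k$-instanton part is $e^{2\pi ik\tau}g^{-8}\F_4$, and $\bar D_{1111}$ is the one-loop box. These are Eqs.~(2.15) and (2.16) of \cite{CP}, written as integrals over four points as in \cite{WZ}.

The coupling-dependent part of the left-hand side of \eqref{I2} is \cite{C1,DGW}
\begin{equation}
-{3\sqrt N\over16\pi^{3/2}}E_{3/2}+{45\over256\pi^{5/2}\sqrt N}E_{5/2}+O(N^{-3/2}).\label{loc}
\end{equation}
This expansion was obtained order by order in $g^2$ in each instanton sector, so it applies in our order of limits. At leading order in $g^2$, the $k$-instanton term of the Eisenstein series is
\begin{equation}
E_s\ \to\ {2\pi^s\over\Gamma(s)}\,k^{s-1}\sigma_{1-2s}(k)\,e^{2\pi ik\tau}.\label{Es}
\end{equation}

For large $N$ at fixed $g$, the coupling-dependent part of the Mellin amplitude of $G_4$ is proportional to \cite{CP,C1,C2}
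\begin{equation}
E_{3/2}+{21\over16\pi N}E_{5/2}\big(\PP_2-\tfrac57\big)
+{63\over4(\pi N)^{3/2}}\,{\cal E}\,\big(\PP_3-\tfrac14\PP_2\big)+\cdots,\label{strong}
\end{equation}
where $s+t+u=4$ and
\begin{equation}
\PP_2=s^2+t^2+u^2-\tfrac{16}7,\qquad \PP_3=stu-\tfrac{32}7.
\end{equation}
The three terms correspond to $R^4$, $D^4R^4$ and $D^6R^4$. The function ${\cal E}$ obeys $(\Delta_\tau-12){\cal E}=-E_{3/2}^2$. We have fixed the relative normalizations by the tree-level amplitude, Eq.~(1.3) of \cite{CP}. Equation \eqref{strong} is used only for comparison.

\subsection{Review of the Yang-Mills calculation at leading order}

We follow the notation of \cite{D}. The gauge-invariant bosonic collective coordinates are Hermitian $k\times k$ matrices $W^0$, $a'_n$ and $\chi_a$, with $n=1,\dots,4$ and $a=1,\dots,6$. They are assembled into
\begin{equation}
W=\tfrac12(W^0+W^c\tau^c)>0,\qquad W^c=i[a'_n,a'_m]\bar\eta^c_{nm},\qquad
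\chi=\Sigma^a\chi_a/\sqrt8,
\end{equation}
which have sizes $2k$ and $4k$. For $N\ge2k$, their weight is proportional to
\begin{equation}
(\det W\det\chi)^{-2k}\exp\big[4\pi ig^{-1}\sqrt N\,\tr\chi_{AB}\tilde\Lambda^{AB}-NS_{\rm eff}\big],\label{measure}
\end{equation}
where $\tilde\Lambda$ is bilinear in the fermionic coordinates and
\begin{equation}
S_{\rm eff}=-2k(1+3\log2)-\log\det W-\log\det\chi+\tr W^0\chi_a\chi_a-\tr[\chi_a,a'_n]^2.
\end{equation}

Put $\eps=N^{-1/4}$. The expansion about coincident instantons reads
\begin{equation}\begin{split}
a'_n&=-X_n+\eps\rho A_n,\qquad \chi_a=\rho^{-1}(\hat\Omega_a+\eps A_{4+a}),\\
W^0&=2\rho^2(1-2\eps\,\hat\Omega_aA_{4+a}+\eps^2\varphi),
\end{split}\label{fluct}\end{equation}
with $\hat\Omega\in S^5$ and $A_\mu$ traceless. At leading order $\varphi$ is Gaussian. Integrating it out leaves the $SU(k)$ matrix integral with action
\begin{equation}
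S=-\tfrac12\tr[A_\mu,A_\nu]^2+\tr\bar\Psi\Gamma_\mu[A_\mu,\Psi],\qquad\mu,\nu=1,\dots,10.\label{ikkt}
\end{equation}
We denote normalized averages with this action by $\langle\cdots\rangle_0$. Polynomials in $A_\mu$ of degree less than 14 have convergent averages \cite{AW}.

\section{The Correlators as Moments of the Instanton Density}

The formulae of this section hold at finite $N$, except where an error term is shown.

\subsection{Reduction to the instanton density}

At leading order in $g$, the fermions in the insertions must all be exact zero modes. In any self-dual background $v_{\alpha\beta}$ these enter through $\vartheta^A(x)=\xi^A-x\bar\eta^A$. The gaugino is proportional to $v\vartheta$ and the scalar to $\vartheta v\vartheta$ \cite{D,review}.

In the operators of $G_{16}$ and $G_8$, the two field strengths are contracted on one spinor index. Under the gauge trace this leaves only $\tr v^2$. In the operator of $G_4$, taken with a null polarization, the four $\vartheta$'s carry only two flavors, so their product is a Lorentz scalar. Every insertion is therefore a Grassmann monomial, independent of the bosonic moduli, multiplied by \cite{Osborn}
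\begin{equation}
T(x)=-\tfrac1{96}\,\Box^2\log\det f^{-1}\ \propto\ \tr v^2,\qquad
f^{-1}=\tfrac12W^0+(x+a')_n(x+a')_n.\label{T}
\end{equation}
For $k=1$ one has $T=K_4$.

The integral of the Grassmann monomials over $\xi$ and $\bar\eta$ defines ${\cal I}_n$. What remains is
\begin{equation}
\F_n=\int d\mu\ T(x_1)\cdots T(x_n),\label{Fn}
\end{equation}
where $d\mu$ is obtained by integrating out $\chi_a$ and the lifted fermions. The same formula covers the correlators with additional insertions of $\tr v^2$ studied in \cite{GW}. The measure $d\mu$ need not be positive. It is conformally invariant, because the full measure is invariant and the conformal group acts on $(\xi,\bar\eta)$ with unit determinant.

\subsection{Multipoles about the conformal barycenter}

A point $(X,\rho)$ of $AdS_5$ identifies space-time with the unit four-sphere through
\begin{equation}
\omega(x)={\big(2\rho(x-X),\ (x-X)^2-\rho^2\big)\over(x-X)^2+\rho^2},\qquad
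\omega(x_i)\cdot\omega(x_j)=c_{ij}.
\end{equation}
The round measure on this sphere is $16K_4\,d^4x$. Define $\psi(\omega)$, up to a constant, by
\begin{equation}
\log\det f^{-1}=k\log\big(\rho^2+(x-X)^2\big)-6k\,\psi(\omega),
\end{equation}
and let $\psi_\ell$ be its spherical harmonic of degree $\ell$. Conformal covariance gives $\Box^2\psi=16K_4\,\Delta(\Delta-2)\psi$, where $\Delta$ is the Laplacian of the sphere. Hence
\begin{equation}
T=kK_4\Big(1+\sum_{\ell\ge1}h_\ell(\omega)\Big),\qquad
h_\ell=\ell(\ell+1)(\ell+2)(\ell+3)\,\psi_\ell.\label{h}
\end{equation}

Since $T$ is a positive density, there is exactly one point $(X,\rho)$ at which $h_1=0$. This is the conformal barycenter of Douady and Earle \cite{DE}, and we take it as the position of the multi-instanton. It transforms covariantly, so the measure factorizes:
\begin{equation}
d\mu={d^4X\,d\rho\over\rho^5}\,d\nu,\qquad \Z_{k,N}=\int d\nu .
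\end{equation}
Here $d\nu$ is an $SO(5)$-invariant measure on centered configurations. We denote its normalized averages by $\langle\cdots\rangle$.

By $SO(5)$ invariance, $\langle h_\ell\rangle=0$, and $\langle h_\ell h_{\ell'}\rangle=0$ for $\ell\ne\ell'$. The lowest nonzero averages are each fixed up to one number:
\begin{equation}
\langle h_2h_2\rangle=a_2Y_2,\qquad\langle h_3h_3\rangle=a_3Y_3,\qquad
\langle h_2h_2h_2\rangle=a_{222}Y_{222}.\label{adef}
\end{equation}
All other nonzero averages have total degree $\sum\ell\ge8$. We show in Sec.~III that $h_\ell=O(N^{-\ell/4})$. Substituting \eqref{h} into \eqref{Fn} then gives Eq.~\eqref{main}.

\subsection{Two sum rules}

Insert \eqref{Fn} into \eqref{I2}. The integral over the barycenter cancels against the volume of the conformal group. Each integral over $x_i$ then gives the instanton number. The $k$-instanton term of \eqref{I2} is thus a universal constant times $k^4\Z_{k,N}$. Equations \eqref{loc} and \eqref{Es}, with the leading normalization of \cite{D}, now give Eq.~\eqref{mass}.

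The second sum rule reads
\begin{equation}
\partial_m^4F_k\big|_{m=0}\ \propto\ k^4\Z_{k,N}\,\big\langle\,\overline{J^2}\,\big\rangle,\qquad
J=1-3\Delta\psi-18|\nabla\psi|^2.\label{rule}
\end{equation}
The bar denotes the mean over $S^4$. The quantity $F_k$ is the $k$-instanton term in the logarithm of the Nekrasov partition function at zero Coulomb parameters. These parameters are frozen to zero as $g\to0$, so the left-hand side is the semiclassical limit of \eqref{I4}.

To derive \eqref{rule}, write the weight in \eqref{I4} on the sphere:
\begin{equation}
(1+U+V)\bar D_{1111}\ \propto\ \int d\omega\
{|\omega_1-\omega_2|^2|\omega_3-\omega_4|^2+\hbox{2 permutations}\over\prod_i|\omega_i-\omega|^2}.
\end{equation}
The kernel $|\omega_i-\omega|^{-2}$ acts on harmonics of degree $\ell$ with eigenvalue proportional to $1/(\ell+1)(\ell+2)$. Let ${\sf u}$ and ${\sf v}$ be its images of $1+\sum h_\ell$ and $\omega(1+\sum h_\ell)$. Since $|\omega_1-\omega_2|^2=2-2\omega_1\cdot\omega_2$, the four integrals give a constant times $\int d\omega\,({\sf u}^2-|{\sf v}|^2)^2$.

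The vector $\omega h_\ell$ has a part $(\ell\omega h_\ell+\nabla h_\ell)/(2\ell+3)$ of degree $\ell-1$, and the rest has degree $\ell+1$. It follows that
\begin{equation}
{\sf u}=\tfrac12-\Delta\psi,\qquad {\sf v}=\big(\tfrac16-\Delta\psi\big)\omega+2\nabla\psi .
\end{equation}
Therefore ${\sf u}^2-|{\sf v}|^2=\frac29J$, which proves \eqref{rule}.

We need its expansion. We have $\psi_2=h_2/120$ and $\psi_3=h_3/360$, on which $-\Delta$ equals 10 and 18. Also $\overline{\psi_2|\nabla\psi_2|^2}=5\,\overline{\psi_2^3}$. Thus
\begin{equation}
\overline{J^2}=1+\tfrac3{80}\overline{h_2^2}+\tfrac7{400}\overline{h_3^2}-\tfrac1{320}\overline{h_2^3}+\cdots.
\end{equation}
At coincident points, $Y_2=\frac45$, $Y_3=\frac47$ and $Y_{222}=\frac{12}{25}$. We obtain
\begin{equation}
\big\langle\,\overline{J^2}\,\big\rangle=1+\tfrac3{100}a_2+\tfrac1{100}a_3-\tfrac3{2000}a_{222}+O(N^{-2}).\label{rule2}
\end{equation}

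\section{The Multipoles in the Large-$N$ Limit}

\subsection{Separated instantons do not contribute at this order}

Before working to subleading order, we must check that no other region of the integral competes with \eqref{fluct}. We first show that the diagonal saddle points of \cite{D} are the only global minima of ${\rm Re}\,S_{\rm eff}$.

Let $M$ be a positive matrix made of $p\times p$ blocks. Concavity of $\log\det$ gives $\det M\le\det(p^{-1}{\rm tr}_pM)^p$, with equality only if $M$ is proportional to the identity in the block indices. Applied to $W$ and $\chi^\dagger\chi$, this yields
\begin{equation}
\det W\le\det(W^0/2)^2,\qquad|\det\chi|\le\det(\chi_a\chi_a/8)^2.
\end{equation}
Setting $D=\frac12(W^0)^{1/2}\chi_a\chi_a(W^0)^{1/2}$, we find
\begin{equation}
{\rm Re}\,S_{\rm eff}\ \ge\ 2\,\tr(D-1-\log D)-\tr[\chi_a,a'_n]^2\ \ge\ 0 .
\end{equation}
Equality requires $W^c=0$, $[\chi_a,\chi_b]=[\chi_a,a'_n]=0$ and $D=1$. Since $\tr W^cW^c=-2\,\tr[a'_n,a'_m]^2$, all the matrices then commute. The minima are therefore configurations of $k$ points in $AdS_5\times S^5$.

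Suppose these points form $r$ separated clusters. The off-diagonal bosons are then Gaussian, with width $N^{-1/2}$ \cite{D}. Each cluster contributes its own copy of the leading measure, with a factor $\sqrt N$ and sixteen fermions.

The $16(r-1)$ relative fermions are exact zero modes when the off-diagonal blocks vanish. By $U(1)^r$ invariance, their effective mass terms are at least quadratic in these blocks. From \eqref{measure}, lifting a pair of them costs $\sqrt N\cdot N^{-1}$. Relative to a single cluster, the region is suppressed by
\begin{equation}
N^{(r-1)/2}\,N^{-4(r-1)}=N^{-7(r-1)/2}.
\end{equation}
This is $\eps^{14}$ for $r=2$, which matches the degree at which the convergence theorem of \cite{AW} stops. It is well beyond the order $\eps^6$ that we retain.

In the expansion about one cluster, the integrand and the observables depend on $\eps$ only through $\eps A_\mu$, $\eps^2\varphi$ and $N=\eps^{-4}$. The substitution $(\eps,A_\mu)\to(-\eps,-A_\mu)$ leaves these unchanged. Normalized averages therefore contain only even powers of $\eps$.

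\subsection{The multipoles are traces of the D-instanton matrices}

In \eqref{fluct}, set $X=0$ and $\rho=1$, and choose $\hat\Omega_aA_{4+a}=A_5$. The matrix $f^{-1}$ is a linear combination of $1$, $x_n$ and $x^2$, so it can be written exactly as
\begin{equation}
f^{-1}=(1+x^2)(\Phi_0+\omega_I\Phi_I),\qquad I=1,\dots,5.
\end{equation}
Inserting \eqref{fluct} into \eqref{T}, and using $2/(1+x^2)=1-\omega_5$, gives
\begin{equation}
\Phi_0=1-\eps A_5+O(\eps^2),\qquad\Phi_I=\eps A_I+O(\eps^2).
\end{equation}
With $\tilde\Phi_I=\Phi_0^{-1/2}\Phi_I\Phi_0^{-1/2}$, we then have
\begin{equation}
\psi=-{1\over6k}\,\tr\log(1+\omega\cdot\tilde\Phi),\qquad\tilde\Phi_I=\eps A_I+O(\eps^2).
\end{equation}

Because $A_I$ is traceless, the dipole is $O(\eps^2)$. Moving to the barycenter thus changes $\tilde\Phi_I$ by $O(\eps^2)$, and changes the weight of a configuration by a factor $1+O(\eps^2)$. A harmonic of degree $\ell$ needs at least $\ell$ powers of $\omega\cdot\tilde\Phi$. Hence
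\begin{equation}
h_\ell=(-\eps)^\ell\,{(\ell+1)(\ell+2)(\ell+3)\over6k}\,\big[\tr(\omega\cdot A)^\ell\big]_\ell+O(\eps^{\ell+1}),\label{hA}
\end{equation}
where $[\cdots]_\ell$ is the harmonic of degree $\ell$. This is the scaling used in Sec.~II.2.

A traceless tensor of $SO(5)$ is also a traceless tensor of $SO(10)$. For null ten-vectors $y_i$, let $O_\ell(y)=\tr(y\cdot A)^\ell$ and $y_{ij}=y_i\cdot y_j$. Then $SO(10)$ invariance gives
\begin{equation}
\langle O_2O_2\rangle_0=\kappa_k\,y_{12}^2,\quad
\langle O_3O_3\rangle_0=\alpha_k\,y_{12}^3,\quad
\langle O_2O_2O_2\rangle_0=\beta_k\,y_{12}y_{23}y_{31}.
\end{equation}
Comparing with \eqref{adef} and \eqref{hA}, we find
\begin{equation}
a_2={100\,\kappa_k\over k^2N},\qquad a_3={400\,\alpha_k\over k^2N^{3/2}},\qquad
a_{222}={1000\,\beta_k\over k^3N^{3/2}},\label{dict}
\end{equation}
each with a relative error $O(N^{-1/2})$. No correction to the action \eqref{ikkt} is needed for these leading terms.

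\section{Moments of the D-Instanton Matrix Integral}

The formula to be derived is
\begin{equation}
\kappa_k={k\over24}\,{\sigma_4(k)-\sigma_2(k)\over\sigma_2(k)}.\label{kappa}
\end{equation}
The correlator $\langle O_2O_2\rangle_0$ preserves no supercharge, so it cannot be localized directly. We first convert it into a chiral one-point function. A related combination of Ward identities and localization was recently used by Van Raamsdonk and Vilar L\'opez \cite{VV}, for two-point functions in individual saddles of the polarized model.

\subsection{A Ward identity}

Regard \eqref{ikkt} as the reduction of four-dimensional $\N=4$ gauge theory, with chiral fields $B_j=A_{2j-1}+iA_{2j}$, $j=1,2,3$. Deform the superpotential to
\begin{equation}
{\cal W}=\tr B_1[B_2,B_3]+\tfrac12\sum_jm_j\,\tr B_j^2 .
\end{equation}
The potential $\sum_j\tr|\partial_j{\cal W}|^2$ has the normalization of \eqref{ikkt}. Put $O=\tr B_1^2$ and $\bar O=\tr\bar B_1^2$, so that $\langle O\bar O\rangle_0=4\kappa_k$. We will show that
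\begin{equation}
\langle O\rangle_m=-2\kappa_k\,m_2m_3.\label{ward}
\end{equation}

Since $O$ is chiral, $\langle O\rangle_m$ is independent of $\bar m_j$. Under the three $U(1)$ rotations of the $B_j$, the only monomial in the masses with the charges of $O$ is $m_2m_3$. We may therefore set $\bar m_j=0$. The action is then linear in $m_j$, and
\begin{equation}
\langle O\rangle_m=m_2m_3\,\langle O\,{\cal V}_2{\cal V}_3\rangle_0,\qquad
{\cal V}_j=\partial S/\partial m_j .
\end{equation}
With $R=[\bar B_3,B_2]$, the bosonic parts of these operators are $\tr\bar B_1R$ for ${\cal V}_2$ and $-\tr\bar B_1R^\dagger$ for ${\cal V}_3$.

Now use the $\N=2$ subalgebra under which $B_1$ lies in the vector multiplet. Its chiral supercharges $Q_2$ and $Q_3$ annihilate $B_1$. We keep the auxiliary fields of the vector multiplet, so these supercharges anticommute off shell on its gauge-invariant operators. Normalize them so that $Q_3^2\bar B_1=F$ and $Q_2^2\bar B_1=\bar F$, with $F$ the complex auxiliary field, and define
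\begin{equation}
{\cal U}_2=\tfrac12Q_3^2\bar O,\qquad{\cal U}_3=\tfrac12Q_2^2\bar O,\qquad
{\cal L}=Q_3^2\,{\cal U}_3=\tr F\bar F+\cdots.
\end{equation}
The operator ${\cal L}$ is the vector multiplet action, since the topological term vanishes in zero dimensions. The full action is $t{\cal L}+S_{\rm hyper}$ at $t=1$. Its terms containing $F$ are
\begin{equation}
\tr\big(tF\bar F+FR^\dagger-\bar FR\big).\label{Fterms}
\end{equation}

On shell, $F=R$ and $\bar F=-R^\dagger$. The operators ${\cal U}_j$ then reduce to ${\cal V}_j$: they are the same components of the ${\bf10}$ of $SU(4)$, and their bosonic parts agree.

We evaluate $\langle O\,{\cal U}_2{\cal U}_3\rangle_0$ in two ways. First, integrate $Q_3^2$ by parts, using $Q_3O=0$:
\begin{equation}
\langle O\,{\cal U}_2{\cal U}_3\rangle_0=\tfrac12\langle O\bar O{\cal L}\rangle_0
=-\tfrac12\partial_t\langle O\bar O\rangle\big|_{t=1}=\tfrac12\langle O\bar O\rangle_0.\label{first}
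\end{equation}
For the last two steps, note that $t$ can be removed by a rescaling. Each vector multiplet field of dimension $\delta$ scales by $t^{-\delta/4}$, and the hypermultiplet scalars and fermions scale by $t^{1/4}$ and $t^{1/8}$. The Jacobian is one, so the partition function is independent of $t$, while $\langle O\bar O\rangle\propto1/t$.

Second, integrate out $F$. The operators ${\cal U}_2$ and ${\cal U}_3$ contain $\tr\bar B_1F$ and $\tr\bar B_1\bar F$, and \eqref{Fterms} gives a unit contraction between $F$ and $\bar F$. Hence
\begin{equation}
\langle O\,{\cal U}_2{\cal U}_3\rangle_0=\langle O\,{\cal V}_2{\cal V}_3\rangle_0+\langle O\bar O\rangle_0.\label{second}
\end{equation}
Equations \eqref{first} and \eqref{second} give $\langle O\,{\cal V}_2{\cal V}_3\rangle_0=-\frac12\langle O\bar O\rangle_0$, which is \eqref{ward}. The insertions here have dimension at most 8. By the power counting of Sec.~III.1, surface terms first arise at dimension 14.

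\subsection{The sum over vacua}

The ratio $\langle O\rangle_m/m_2m_3$ is constant, so we may evaluate it at large masses. There the integral is a sum over the critical points of ${\cal W}$. These are $B_j=b_jJ_j$, where $J_j$ generate a $k$-dimensional representation of $su(2)$. The equations $\partial_j{\cal W}=0$ give $b_1^2=-m_2m_3$.

The weights of the vacua were determined in Sec.~7 of \cite{MNS}. A vacuum with an unbroken $U(1)$ has unsaturated gaugino modes and does not contribute. The remaining vacua consist of $k/d$ copies of the $d$-dimensional irreducible representation, and have weight $(d/k)^2$. The sum of these weights is the familiar $\sigma_{-2}(k)$.

At large masses $O$ takes its classical value in each vacuum, namely $-m_2m_3\,\tr J_1^2=-m_2m_3\,k(d^2-1)/12$. Therefore
\begin{equation}
\langle O\rangle_m=-m_2m_3\,{k\over12}\,{\sum_{d|k}d^2(d^2-1)\over\sum_{d|k}d^2}.
\end{equation}
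Combined with \eqref{ward}, this gives \eqref{kappa}.

\subsection{Direct integration for two instantons}

For $k=2$ the moments can be computed without supersymmetry arguments; see \cite{ST,KNS} for earlier work on this integral. Write $A_\mu=A_\mu^a\tau^a/\sqrt2$, and set $G^{ab}=A^a_\mu A^b_\mu$ and $p_j=\Tr G^j$. The bosonic action is $p_1^2-p_2$. The Pfaffian has degree 24 and is invariant under $SO(10)\times SL(3)$, so it is proportional to $(\det G)^4$. The flat measure gives $(\det G)^3d^6G$.

Change variables to $H=4(\det G)\,G^{-1}$, for which $d^6H\propto(\det G)^2d^6G$. The weight becomes
\begin{equation}
(\det H)^{5/2}e^{-\frac12\Tr H}\,d^6H,\qquad G=\tfrac12(\det H)^{1/2}H^{-1}.
\end{equation}
This is a Wishart distribution with nine degrees of freedom. Let $Z_\lambda$ be a zonal polynomial of degree $j$, and let $\Gamma_3(x)=\Gamma(x)\Gamma(x-\frac12)\Gamma(x-1)$. The standard formula for inverse Wishart moments \cite{Muirhead} gives
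\begin{equation}
\langle Z_\lambda(G)\rangle_0=2^{j/2}\,{\Gamma_3(\frac{9+j}2)\over\Gamma_3(\frac92)}\,
{Z_\lambda(1)\over\prod_{(r,s)\in\lambda}(6+j+r-2s)},
\end{equation}
where $r$ labels rows and $s$ labels columns. Explicitly,
\begin{equation}\begin{split}
&\langle p_1\rangle_0={64\over5\sqrt{2\pi}},\qquad\langle p_1^2+2p_2\rangle_0=54,\qquad\langle p_1^2-p_2\rangle_0={27\over2},\\
&\langle p_1^3+6p_1p_2+8p_3\rangle_0={2520\over\sqrt{2\pi}},\qquad
\langle p_1^3+p_1p_2-2p_3\rangle_0={320\over\sqrt{2\pi}},\\
&\langle p_1^3-3p_1p_2+2p_3\rangle_0={192\over5\sqrt{2\pi}}.
\end{split}\label{moments}\end{equation}

Let $\hat M$ be the traceless part of $\tr A_\mu A_\nu$. An orthonormal basis $e_a$ of traceless symmetric $10\times10$ matrices has 54 elements and satisfies $\sum_{abc}(\Tr e_ae_be_c)^2=756/5$. Hence
\begin{equation}\begin{split}
54\,\kappa_2&=\langle\Tr\hat M^2\rangle_0=\langle p_2-\tfrac1{10}p_1^2\rangle_0=\tfrac{54}5,\\
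\tfrac{756}5\,\beta_2&=\langle\Tr\hat M^3\rangle_0=\langle p_3-\tfrac3{10}p_1p_2+\tfrac1{50}p_1^3\rangle_0={9072\over125\sqrt{2\pi}}.
\end{split}\end{equation}
Moreover $O_3$ vanishes identically for $SU(2)$. We conclude that
\begin{equation}
\kappa_2={1\over5},\qquad\alpha_2=0,\qquad\beta_2={12\over25\sqrt{2\pi}}.\label{su2}
\end{equation}
The value of $\kappa_2$ agrees with \eqref{kappa}.

\section{Correlation Functions Beyond Leading Order}

\subsection{Every instanton number at order $1/N$}

Substituting \eqref{kappa} into \eqref{dict} gives \eqref{a2}, which completes the derivation of Result~1. The coefficient $a_2$ vanishes only for $k=1$, where the instanton has no multipoles.

It is useful to pass to Mellin space \cite{Penedones}. Let $\gamma_{ij}$ be the Mellin variables, with $\sum_{j\ne i}\gamma_{ij}=4$, and normalize the leading diagram to 1. Symanzik's formula gives the replacement rule
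\begin{equation}
\prod_{i<j}\Big({1-c_{ij}\over2}\Big)^{m_{ij}}\ \to\
{(2n-2)_{|m|}\over\prod_i(4)_{m_i}}\prod_{i<j}(\gamma_{ij})_{m_{ij}},\label{mellin}
\end{equation}
where $m_i=\sum_jm_{ij}$, $|m|=\sum_{i<j}m_{ij}$, and $(x)_m$ is the rising factorial. The bracket in \eqref{main} becomes
\begin{equation}
1+{n-1\over12N}\,{\sigma_4(k)-\sigma_2(k)\over k\,\sigma_2(k)}
\Big[(2n-1)\sum_{i<j}\gamma_{ij}^2+4n(n-8)\Big]+O(N^{-3/2}).
\end{equation}

For $n=4$, where $\gamma_{12}=2-s/2$ and so on, the rule gives
\begin{equation}\begin{split}
&\sum Y_2\to\tfrac{21}{100}\PP_2,\qquad\sum Y_3\to\tfrac7{50}\big(\PP_3+\tfrac12\PP_2\big),\\
&\sum Y_{222}\to\tfrac{21}{125}\big(\PP_3-\tfrac1{16}\PP_2\big).
\end{split}\label{Ymellin}\end{equation}
These expressions and the sum rules of Sec.~II.3 reproduce the integrals of polynomial Mellin amplitudes listed in Eq.~(2.17) of \cite{CP}. Including the factor \eqref{mass}, the four-point amplitude relative to the result of \cite{D} is
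\begin{equation}
{\cal M}_k=1+{7\over8kN}\Big[{\sigma_4(k)\over\sigma_2(k)}\big(\PP_2-\tfrac57\big)-\PP_2\Big]+O(N^{-3/2}).\label{Mk}
\end{equation}

\subsection{Two instantons at order $N^{-3/2}$}

Equations \eqref{dict} and \eqref{su2} give the values of $a_3$ and $a_{222}$ in \eqref{k2}. The $N^{-3/2}$ term of $a_2$ would require the first correction to the action \eqref{ikkt}. We obtain it instead from the sum rule \eqref{rule}.

In the Appendix we derive an exact expression for $F_2$. Its expansion is
\begin{equation}
\partial_m^4F_2\big|_{m=0}=30\sqrt{2N\over\pi}\,\Big[1-{73\over80N}-{3\over5\sqrt{2\pi}\,N^{3/2}}+O(N^{-2})\Big].\label{F2}
\end{equation}
For $k=2$ the bracket in \eqref{mass} is $1-17/(16N)$. Dividing by it and using \eqref{rule2}, we find
\begin{equation}
\tfrac3{100}a_2+\tfrac1{100}a_3-\tfrac3{2000}a_{222}={3\over20N}-{3\over5\sqrt{2\pi}\,N^{3/2}}+O(N^{-2}).
\end{equation}
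At order $1/N$ this gives $a_2=5/N$. This third determination of the coefficient uses no property of the integral \eqref{ikkt} beyond the scaling of the multipoles. At the next order it gives $a_2\supset-17/(\sqrt{2\pi}N^{3/2})$, which completes Result~2.

By \eqref{Ymellin}, the two-instanton Mellin amplitude is
\begin{equation}
{\cal M}_2=1+{1\over N}\Big({21\over20}\PP_2-{17\over16}\Big)
+{1\over\sqrt{2\pi}\,N^{3/2}}\Big({252\over25}\PP_3-{21\over5}\PP_2\Big)+O(N^{-2}).\label{M2}
\end{equation}

\subsection{Comparison with the superstring}

Take the $g^0$ term in the $k$-instanton sector of \eqref{strong}, using \eqref{Es}, and normalize it in the same way. At order $1/N$ it equals the $\sigma_4$ term of \eqref{Mk}. Thus, for every $k$,
\begin{equation}
{\cal M}_k^{\rm strong}-{\cal M}_k={7\over8kN}\,\PP_2+O(N^{-3/2}).\label{diff}
\end{equation}
The ADHM measure reproduces the divisor sum and the normalization of $D^4R^4$. The remainder contains no divisor sum, and is $1/k$ times its one-instanton value.

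For $k=1$ the mismatch can already be read off from \cite{DKMV,C1}. Its form for general $k$ is what one expects from a disk with two closed-string insertions. Such a disk replaces two Chan-Paton traces by one, which gives the factor $1/k$. Diagrams of this kind enter the worldsheet calculation of the one-instanton $D^4R^4$ term \cite{Agmon}.

At the next order we need the $g^0$ two-instanton term of ${\cal E}$. It comes from the particular solution sourced by two single instantons \cite{GMV,C2}:
\begin{equation}
{16\pi\over3}\Big[z({\rm K}_0^2+{\rm K}_1^2)+4{\rm K}_0{\rm K}_1+{4\over z}{\rm K}_1^2\Big]e^{4\pi i\tau_1}
\ \to\ {16\pi^2\over3}\,e^{4\pi i\tau}.
\end{equation}
Here ${\rm K}_j$ are Bessel functions of $z=2\pi\tau_2$. The strong-coupling counterpart of the last bracket in \eqref{M2} is then $\frac{84}5\PP_3-\frac{21}5\PP_2$. The coefficients of $\PP_2$ agree, and those of $\PP_3$ differ by $168/25$.

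The disk picture accounts for this difference as well. The following argument is heuristic, and our results do not depend on it. By \eqref{hA} and \eqref{mellin}, the highest-degree terms of ${\cal M}_k$ follow from $\langle\prod_ik^{-1}\tr e^{ip_i\cdot A}\rangle_0$ with null $p_i$. One sets $p_i\cdot p_j\to2\gamma_{ij}/\sqrt N$ and multiplies the terms of degree $d$ by $(6)_d$.

In this language \eqref{diff} is the vertex $(96k)^{-1}\sum_{i<j}(p_i\cdot p_j)^2$. If it comes from a single disk, each term must be multiplied by $k^{-1}\tr e^{i(p_i+p_j)\cdot A}$. Expanding this factor produces the additional term
\begin{equation}
{21\over10k^2N^{3/2}}\,\langle\tr A_\mu A_\mu\rangle_0\ \PP_3 .
\end{equation}
For $k=2$, the value of $\langle p_1\rangle_0$ in \eqref{moments} makes its coefficient $168/(25\sqrt{2\pi}N^{3/2})$. This is exactly the missing amount.

\section{Comments and Conclusions}

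\subsection{The scope of nonrenormalization}

It was proposed in \cite{D} that the semiclassical correlators $G_n$ receive no diagrammatic corrections. Comparison of \eqref{Mk} with \eqref{strong} shows that this fails for $G_4$ at order $1/N$, for every $k$. However, the $1/N$ term of ${\cal M}_k-k^{-1}{\cal M}_1$ is the same at both ends of the range of the 't~Hooft coupling. We conjecture that it is independent of $g^2N$, but we have not shown this at intermediate coupling.

\subsection{Higher orders and large instanton number}

For $k>2$ we have not evaluated the $N^{-3/2}$ term. It requires $\alpha_k$, $\beta_k$ and the analog of \eqref{F2}, and the argument of Sec.~V.3 suggests that it is sensitive to the non-BPS moment $\langle\tr A_\mu A_\mu\rangle_0$.

The coefficient \eqref{a2} grows linearly with $k$. The picture of a pointlike bound state therefore requires $k\ll N$, which is stronger than the condition $k\le N/2$ needed for the gauge-invariant measure.

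Finally, \eqref{kappa} has a consequence for the matrix model itself. Rescale its bosonic action to $-\frac k4\tr[A_\mu,A_\nu]^2$. The traceless part of $k^{-1}\tr A_\mu A_\nu$ then has mean square $\frac92(\sigma_4-\sigma_2)/k^2\sigma_2$, which stays bounded away from zero as $k\to\infty$. This tensor is the usual order parameter for the breaking of $SO(10)$. Since the weight is complex, the formula does not by itself establish such breaking.

\appendix
\renewcommand{\thesection}{\Alph{section}}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}
\section{The two-instanton Nekrasov integral}

Here we derive \eqref{F2}. The two-instanton sector was studied at fixed $g$ in \cite{C2}; we need its semiclassical limit. At zero Coulomb parameters \cite{Nekrasov,Pestun},
\begin{equation}
Z_1=C\oint{dz\over2\pi}\,V(z),\qquad
Z_2={C^2\over2}\oint{dz_1dz_2\over(2\pi)^2}\,V(z_1)V(z_2)\,{\cal K}(z_1-z_2),
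\end{equation}
where $C=2m^2/(1+m^2)$ and
\begin{equation}
V=\Big({z^2-m^2\over z^2+1}\Big)^N,\qquad
{\cal K}={z^2(z^2+4)(z^2-m^2)^2\over(z^2+1)^2\,((z-m)^2+1)((z+m)^2+1)}.
\end{equation}
The contours select the poles associated with Young diagrams. The $U(1)$ factor has a logarithm quadratic in $m$, and does not affect $\partial_m^4$.

Move the contours to the real axis, with a regulator $e^{i0(z_1+z_2)}$. The real contours also enclose the poles at $(z_1,z_2)=(i,2i\mp m)$ and their permutations, which must be subtracted. For the upper sign we use
\begin{align}
{\rm Res}_{z=m-i}\,{\cal K}&={(m^2+1)(m-3i)(2m-i)^2\over8im^3(m-2i)^2},\\
V(z)V(z+m-i)&=\Big[{(z-m)(z+2m-i)\over(z+i)(z+m-2i)}\Big]^N .
\end{align}
After a shift of $z$, this gives the exact formula
\begin{equation}\begin{split}
F_2=Z_2-\tfrac12Z_1^2={}&{C^2\over2}\int_{{\mathbb R}^2}{dz_1dz_2\over(2\pi)^2}\,\big(V(z_1)V(z_2)-1\big)({\cal K}-1)\\
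&-\sum_{\mu=\pm im}{\mu(\mu+3)(2\mu+1)^2\over2(1-\mu^2)(\mu+2)^2}\,L(\mu),
\end{split}\label{exact}\end{equation}
where
\begin{equation}
L(\mu)=\int_{\mathbb R}{dw\over2\pi}\Big[\Big({4w^2+(1+3\mu)^2\over4w^2+(3+\mu)^2}\Big)^N-1\Big].
\end{equation}
For $N=1$, Eq.~\eqref{exact} gives $-\frac32m^2$ with no $m^4$ term, as the known $U(1)$ partition function requires.

Rescaling $w$ by $\sqrt N$ yields
\begin{equation}
L=-\sqrt{2N(1-\mu^2)\over\pi}\,\Big[1-{5+6\mu+5\mu^2\over32N(1-\mu^2)}+O(N^{-2})\Big].
\end{equation}
The coefficient of $m^4$ in the second line of \eqref{exact} is therefore
\begin{equation}
\sqrt{2N\over\pi}\,\Big[{5\over16}-{659\over512N}+O(N^{-2})\Big].\label{single}
\end{equation}

In the first line $C^2/2=2m^4+O(m^6)$, so the integral may be evaluated at $m=0$. There ${\cal K}-1=-(6z^4+4z^2+1)/(1+z^2)^4$, whose Fourier transform is
\begin{equation}
-\tfrac{15\pi}{16}+\tfrac{35\pi}{32}\,y^2-\pi|y|^3+O(y^4).
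\end{equation}
The function $v=V-1$ varies on the scale $\sqrt N$. Up to $O(N^{-3/2})$, the integral over $dz_1dz_2$ thus equals
\begin{equation}
-{15\pi\over16}\int(V^2-1)\,dz+{35\pi\over32}\int V'^2\,dz-{1\over2}\int|y|^3|\hat v(y)|^2\,dy .
\end{equation}
To the required order, the first two integrals are $-2\sqrt{2\pi N}\,(1-\frac1{16N})$ and $\frac3{8N}\sqrt{2\pi N}$.

In the third we may put $V=e^{-N/z^2}$. This integral is a multiple of the finite part of $\int dz\,dz'\,V(z)V(z')/(z-z')^4$. The inversion $z=1/w$ preserves that form and replaces $V$ by $w^2e^{-Nw^2}$. The integral is therefore
\begin{equation}
{\pi\over N}\int dy\,|y|^3\Big({1\over2}-{y^2\over4}\Big)^2e^{-y^2/2}={3\pi\over N}.
\end{equation}
The coefficient of $m^4$ in the first line of \eqref{exact} is then
\begin{equation}
\sqrt{2N\over\pi}\,\Big[{15\over16}+{75\over512N}\Big]-{3\over4\pi N}+O(N^{-3/2}).\label{double}
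\end{equation}
Adding \eqref{single} and \eqref{double}, and multiplying by $4!$, gives \eqref{F2}.

\end{document}
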